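\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W_\eps}
\newcommand{\PD}{\Psi^\eps_{\rm D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Time of validity of the nonlinear Dirac approximation]{The sharp time of validity of the nonlinear Dirac approximation in honeycomb structures}
\author{Claude}
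\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave packets of spectral width $\eps$ at a Dirac point of the two-dimensional cubic Schr\"odinger equation with a honeycomb potential. On bounded macroscopic time intervals, we justify the effective nonlinear Dirac system without preparation of the data and without loss of derivatives. For a class of global Dirac solutions, which contains all solutions with small Schwartz data, we then determine how long the approximation lasts. It holds up to times $o(\eps^{-1}|\log\eps|^{-2})$ and, under a generic condition on the potential, no longer. The limiting error on the critical time scale is computed explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Waves in a medium with hexagonal symmetry, such as electrons in graphene or light in a photonic lattice, are commonly modeled by the operator
\[
H=-\Delta+V_{\rm per}(y),\quad y\in\R^2,
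\]
with a smooth honeycomb lattice potential $V_{\rm per}$. Fefferman and Weinstein \cite{FW1} showed that, generically, two Bloch bands of $H$ touch conically at the vertices ${\bf K}_*$ of the Brillouin zone. Let $\mu_*$ be the energy of such a {\it Dirac point} and let $\Phi_1,\Phi_2$ be its Bloch waves. By \cite{FW3}, linear wave packets of spectral width $\eps$ around this point follow a massless Dirac equation for times $\mathcal O(\eps^{-2+\delta})$, $\delta>0$. In \cite{FW2} the same authors formally derived a nonlinear Dirac system. They asked whether its solutions are global, and how the corresponding solutions of the nonlinear Schr\"odinger equation (NLS) behave.

We use the macroscopic variables of Arbunich and Sparber \cite{AS}, in which the NLS reads
\begin{equation}\label{NLS}
i\eps\partial_t\Psi^\eps=-\eps^2\Delta\Psi^\eps+V_{\rm per}\Big(\frac x\eps\Big)\Psi^\eps+\eps\kappa|\Psi^\eps|^2\Psi^\eps,\quad \Psi^\eps_{\mid t=0}=\Psi_0^\eps,
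\end{equation}
with $\kappa=\pm1$. A time $t$ in \eqref{NLS} corresponds to the time $t/\eps$ in \cite{FW2,FW3}. The {\it Dirac approximation} is
\begin{equation}\label{PD}
\PD(t,x)=e^{-i\mu_*t/\eps}\Big(\alpha_1(t,x)\Phi_1\Big(\frac x\eps\Big)+\alpha_2(t,x)\Phi_2\Big(\frac x\eps\Big)\Big),
\end{equation}
where $\alpha=(\alpha_1,\alpha_2)$ has initial value $\alpha_0$ and solves
\begin{equation}\label{NLD}
\left\{
\begin{aligned}
&\partial_t\alpha_1+\overline{\lambda}_\#(\partial_{x_1}+i\partial_{x_2})\alpha_2=-i\kappa\big(b_1|\alpha_1|^2+2b_2|\alpha_2|^2\big)\alpha_1,\\
&\partial_t\alpha_2+\lambda_\#(\partial_{x_1}-i\partial_{x_2})\alpha_1=-i\kappa\big(b_1|\alpha_2|^2+2b_2|\alpha_1|^2\big)\alpha_2.
\end{aligned}
\right.
\end{equation}
The constants $\lambda_\#\ne0$ and $b_1,b_2>0$ are recalled in Section \ref{sec:pre}.

The approximation was justified in \cite[Theorem 5.4]{AS}, following \cite{GMS}, in the scaled Sobolev spaces $H^s_\eps$, $s>1$. That theorem needs $\alpha\in H^S$ with $S>s+3$. It also needs {\it prepared} data, which agree up to $\mathcal O(\eps^2)$ with \eqref{PD} plus a prescribed corrector of order $\eps$, and it propagates this accuracy for $t=\mathcal O(1)$. Both the preparation and the gap to the linear time scale $t=\mathcal O(\eps^{-1+\delta})$ are singled out there as drawbacks.

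Our first result, Theorem \ref{thm:finite}, removes the preparation and the loss of derivatives. For every $s>1$ and every solution $\alpha\in C([0,T);H^s)$, of any size,
\[
\|\Psi_0^\eps-\PD(0)\|_{H^s_\eps}=\mathcal O(\eps)\quad\Longrightarrow\quad\|\Psi^\eps(t)-\PD(t)\|_{H^s_\eps}=\mathcal O\big(\eps^{\min(1,s/2)}\big),
\]
locally uniformly on $[0,T)$.

Our main result, Theorems \ref{thm:long} and \ref{thm:sharp}, concerns the time scale. We show that small Schwartz data give global solutions of \eqref{NLD}. Smallness does not depend on $\eps$, so the nonlinearity still acts at leading order. For these solutions, and more generally whenever $\limsup_{t\to\infty}t\|\alpha(t)\|_{L^\infty}^2$ is small, the solution of \eqref{NLS} with $\Psi_0^\eps=\PD(0)$ satisfies
\begin{equation}\label{main}
\|\Psi^\eps(t)-\PD(t)\|_{H^2_\eps}\le C_\tau\,\eps(1+t)\log^2(2+t),\quad 0\le t\le\frac{\tau}{\eps|\log\eps|^2},
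\end{equation}
for every $\tau>0$ and all small $\eps$. At the right endpoint the $L^2$ error has an explicit limit. This limit is positive for all $\tau>0$ and all $\alpha_0\ne0$, unless the quadratic correction to the Dirac cone vanishes identically. In the variables of \cite{FW3}, the approximation is therefore valid {\it exactly} up to times $o(\eps^{-2}|\log\eps|^{-2})$. This contains the whole range $\mathcal O(\eps^{-2+\delta})$ obtained there for the linear equation.

The logarithm is a nonlinear effect. For large $t$, the amplitude $\alpha$ concentrates on the light cone, where it acquires a phase proportional to $\log t$. Its second derivatives thus grow like $\log^2t$. The curvature of the Bloch bands, which \eqref{NLD} ignores, acts on these derivatives with strength $\eps$.

Let us place this in the literature. A related derivation at linear band crossings is given in \cite{Da}. For bounded profiles, nonlinear geometric optics is known to hold up to times of order $|\log\eps|$, see \cite{LaRa}. Diffractive optics \cite{DJMR} reaches times $1/\eps$ by adding a second order term, as we do, but with a nonlinearity that is weakened by a factor $\eps$. Here it is the decay of $\alpha$ that allows us to keep the critical coupling. Small global solutions of two-dimensional massless cubic Dirac equations were constructed in \cite{BC,DL,Zh}. In those models the analog of the constant $b$ in \eqref{b} below vanishes, so they do not include \eqref{NLD}.

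Several of our tools are borrowed. Wiener algebras of Bloch transforms are used in \cite{DoHe}, and were suggested for this problem in \cite[Remark 5.5]{AS}. The exact equation in slow and fast variables is a device from \cite{JMR}. Weighted estimates based on scaling and rotations follow the idea of \cite{KS}. Integration along outgoing rays is familiar from the weak null condition \cite{LiRo}, and the removal of a logarithmic phase from \cite{HN}.
\medskip

Section \ref{sec:pre} collects notation and known facts. In Section \ref{sec:multi} we derive a Dirac system with a dispersive correction, whose large time behavior is analyzed in Section \ref{sec:math}. The approximation theorems are stated and proved in Section \ref{sec:stab}. Section \ref{sec:sharp} shows that the time scale in \eqref{main} is optimal.

\section{Mathematical preliminaries}\label{sec:pre}

\subsection{Honeycomb potentials and Dirac points}
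Let $\Lambda=\Z v_1\oplus\Z v_2$ be an equilateral triangular lattice, with cell $Y$, dual lattice $\Lambda^*$ and hexagonal Brillouin zone $Y^*$. Let $\mathsf R$ be the clockwise rotation by $2\pi/3$. A honeycomb lattice potential is a function in $C^\infty(\R^2;\R)$ which is $\Lambda$-periodic, even and $\mathsf R$-invariant. We write $L^2_k$ for the space of $k$-pseudo-periodic functions, $f(y+v)=e^{ik\cdot v}f(y)$ for $v\in\Lambda$, with inner product $|Y|^{-1}\int_Y\overline fg$.

\begin{hyp}\label{ass}
$V_{\rm per}$ is a honeycomb lattice potential, ${\bf K}_*$ is a vertex of $Y^*$, and $\mu_*$ is an eigenvalue of $H$ on $L^2_{{\bf K}_*}$ of multiplicity two. Its eigenspace has an orthonormal basis with $\Phi_1(\mathsf R^{-1}y)=e^{2\pi i/3}\Phi_1(y)$ and $\Phi_2(y)=\overline{\Phi_1(-y)}$. The constant $\lambda_\#$ in \eqref{proj} is nonzero.
\end{hyp}

This is the setting of \cite{AS}, and it holds generically by \cite{FW1}. We assume it throughout. Define $\Phi:\C^2\to L^2_{{\bf K}_*}$ by $\Phi a=a_1\Phi_1+a_2\Phi_2$, and put
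\[
\mathbb P=\Phi\Phi^*,\quad G=(H-\mu_*)^{-1}(1-\mathbb P),\quad B=-2\nabla_x\cdot\nabla_y,\quad\cN(u)=\kappa|u|^2u.
\]
By elliptic regularity, the $\Phi_j$ are smooth and $G$ preserves smoothness. We shall use the following identities, see \cite{FW2,FW3} or \cite[Proposition 2.4 and Section 3.1]{AS}:
\begin{equation}\label{proj}
\begin{aligned}
&\Phi^*B\Phi=D:=-i\begin{pmatrix}0&\overline\lambda_\#(\partial_{x_1}+i\partial_{x_2})\\ \lambda_\#(\partial_{x_1}-i\partial_{x_2})&0\end{pmatrix},\\
&\Phi^*\cN(\Phi a)=F(a):=\kappa\begin{pmatrix}(b_1|a_1|^2+2b_2|a_2|^2)a_1\\(b_1|a_2|^2+2b_2|a_1|^2)a_2\end{pmatrix}.
\end{aligned}
\end{equation}
Here $b_1$ and $b_2$ are the averages over $Y$ of $|\Phi_1|^4$ and $|\Phi_1\Phi_2|^2$. Thus \eqref{NLD} reads $i\partial_t\alpha=D\alpha+F(\alpha)$.

If $\Psi$ solves \eqref{NLS}, then $l\Psi(l^2t,lx)$ solves it with the potential $l^2V_{\rm per}(l\,\cdot)$, whose constant is $l\lambda_\#$. The argument of $\lambda_\#$ can be changed by multiplying $\Phi_1,\Phi_2$ by opposite phases. We may therefore {\it normalize} $\lambda_\#=1$, so that
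\[
D=-i\sigma\cdot\nabla,\quad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Write $x=r\omega$ with $\omega=(\cos\theta,\sin\theta)$. The vectors $e_\pm=2^{-1/2}(1,\pm e^{-i\theta})$ satisfy $(\sigma\cdot\omega)e_\pm=\pm e_\pm$, and for $u\in\C$,
\begin{equation}\label{b}
F(ue_+)=b|u|^2u\,e_+,\quad b:=\tfrac\kappa2(b_1+2b_2)\ne0.
\end{equation}

\subsection{Function spaces}
We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. Let $s>1$ and $0<\eps\le1$. Put $\|f\|_{H^s_\eps}=\|\jb{\eps\nabla}^sf\|_2$, and let $S^\eps(t)$ be the linear group of \eqref{NLS}. Rescaling the Sobolev and Moser inequalities gives
\begin{equation}\label{GN}
\|f\|_\infty\le C\eps^{-1}\|f\|_{H^s_\eps},\quad\|fg\|_{H^s_\eps}\le C\big(\|f\|_\infty\|g\|_{H^s_\eps}+\|g\|_\infty\|f\|_{H^s_\eps}\big).
\end{equation}
The Bloch components of $f$ are the pseudo-periodic functions
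\[
f_\xi(y)=\sum_{n\in\Lambda^*}\widehat f(\xi+n/\eps)\,e^{i(\eps\xi+n)\cdot y},\quad\|f_\xi\|_{H^s}^2=\sum_{n\in\Lambda^*}\jb{\eps\xi+n}^{2s}|\widehat f(\xi+n/\eps)|^2.
\]
The $H^s_\eps$ norm of $f$ is the $L^2(Y^*/\eps)$ norm of $\xi\mapsto\|f_\xi\|_{H^s}$. We denote the $L^1(Y^*/\eps)$ norm of the same function by $\|f\|_{\cW}$.

\begin{lemma}\label{lem:W}
Let $E=H^s_\eps$ or $E=\cW$. Uniformly in $\eps$,
\[
\|f\|_{\cW}\le C\|f\|_{H^s},\qquad\|fg\|_E\le C\|f\|_{\cW}\|g\|_E.
\]
Complex conjugation, the operators $S^\eps(t)$ for $t\in\R$, and multiplication by $\varphi(\cdot/\eps)$ for a fixed smooth pseudo-periodic $\varphi$, are uniformly bounded on $E$.
\end{lemma}

\begin{proof}
The term $n=0$ contributes at most $C\|\widehat f\|_1$ to $\|f\|_{\cW}$. By Cauchy--Schwarz, the other terms contribute at most $C\eps^{s-1}\|f\|_{H^s}$. Next, $(fg)_\xi$ is a fixed multiple of $\int_{Y^*/\eps}f_{\xi'}g_{\xi-\xi'}\,d\xi'$. The product bound thus follows from the algebra property of $H^s$ on the torus and Young's inequality.

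Conjugation is an isometry. The group acts on each $f_\xi$ as $e^{-itH/\eps}$. It preserves $\|(H+c)^{s/2}f_\xi\|_{L^2}$, which for large $c$ is equivalent to $\|f_\xi\|_{H^s}$, uniformly in the quasi-momentum. Finally, multiplication by $e^{ik\cdot x/\eps}$ has norm at most $C\jb k^s$, and we can expand $\varphi$ in its Fourier series.
\end{proof}

In particular, \eqref{NLS} is locally well-posed in $H^s_\eps$, and a solution continues as long as this norm stays bounded.

\section{Multi-scale asymptotic expansions}\label{sec:multi}

\subsection{The two-scale equation}
For a function $U(t,x,y)$ which is ${\bf K}_*$-pseudo-periodic in $y$, put
\[
[U]^\eps(t,x)=e^{-i\mu_*t/\eps}U(t,x,x/\eps).
\]
Thus $\PD=[\Phi\alpha]^\eps$. Inserting $[U]^\eps$ into \eqref{NLS} and dividing by $\eps$ leaves the residual $[\cE(U)]^\eps$, where
\begin{equation}\label{two}
\begin{aligned}
&\cE(U)=i\partial_tU-\eps^{-1}(\mathbb H^\eps-\mu_*)U-\cN(U),\\
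&\mathbb H^\eps=-(\nabla_y+\eps\nabla_x)^2+V_{\rm per}(y)=H+\eps B-\eps^2\Delta_x.
\end{aligned}
\end{equation}
For an integer $j\ge0$, let $\cH^j$ be the Sobolev space of order $j$ in $(x,y)\in\R^2\times Y$, with the pseudo-periodic boundary condition. The linear group of \eqref{two} preserves
\[
\|(\mathbb H^\eps+c)^{j/2}U\|_{\cH^0}+\|\jb{\nabla_x}^jU\|_{\cH^0}.
\]
For large $c$, the first term is equivalent to $\sum_{|\beta|\le j}\|(\nabla_y+\eps\nabla_x)^\beta U\|_{\cH^0}$. The sum of the two terms is therefore equivalent to $\|U\|_{\cH^j}$. Hence {\it the linear group is bounded on $\cH^j$, uniformly in $t$ and $\eps$}. Sobolev's inequality, in $y$ and in $(x,y)$ respectively, gives
\begin{equation}\label{trace}
\|[U]^\eps\|_{H^2_\eps}+\sum_{|\beta|\le2}\|(\eps\partial)^\beta[U]^\eps\|_\infty\le C\|U\|_{\cH^5}.
\end{equation}
Unlike \eqref{GN}, this loses no power of $\eps$.

\subsection{A Dirac system with dispersive correction}
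Define
\begin{equation}\label{Q}
Q=-\Delta_x-\Phi^*BGB\Phi,\qquad q(\theta)=e_+^*\,Q(\omega)\,e_+.
\end{equation}
Here $Q(\xi)$ denotes the symbol of $Q$. It is a Hermitian $2\times2$ matrix of quadratic forms in $\xi$, so $q$ is a real trigonometric polynomial. By second order perturbation theory, $q$ measures the deviation of the bands from the cone: at ${\bf K}_*+\rho\omega$ the upper band equals $\mu_*+\rho+q(\theta)\rho^2+\mathcal O(\rho^3)$. Only the definition \eqref{Q} is used below.

We shall compare both the NLS and the Dirac system with
\begin{equation}\label{NLDe}
i\partial_ta=(D+\eps Q)a+F(a),\quad a_{\mid t=0}=\alpha_0.
\end{equation}
Put $T_1=-GB\Phi$ and $T_2=G(T_1D-BT_1)$, and let
\begin{equation}\label{Ua}
U_a=\Phi a+\eps u_1(a)+\eps^2T_2a,\qquad u_1(a)=T_1a-G\cN(\Phi a).
\end{equation}

\begin{lemma}\label{lem:res}
Let $a$ be a Schwartz solution of \eqref{NLDe}. Then
\[
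\|\cE(U_a)\|_{\cH^5}\le C\big(\eps^2+\eps\|a\|^2_{W^{7,\infty}}\big)\|a\|_{H^9},
\]
where $C$ depends on $a$ only through an upper bound for $\|a\|_{W^{7,\infty}}$.
\end{lemma}

\begin{proof}
By \eqref{proj} and \eqref{Q}, the terms of order $1$ and $\eps$ which are linear in $a$ cancel:
\begin{align*}
&\Phi D-(H-\mu_*)T_1-B\Phi=\Phi D-\mathbb PB\Phi=0,\\
&\Phi(Q+\Delta_x)+T_1D-BT_1-(H-\mu_*)T_2=\Phi(Q+\Delta_x)-\mathbb PBT_1=0.
\end{align*}
Since $\Phi F(a)=\mathbb P\cN(\Phi a)$, we are left with
\begin{align*}
\cE(U_a)={}&\eps^2\big(T_1Q+T_2(D+\eps Q)-BT_2+\Delta_x(T_1+\eps T_2)\big)a\\
&+\eps(T_1+\eps T_2)F(a)-\eps(i\partial_t-B+\eps\Delta_x)G\cN(\Phi a)+\cN(\Phi a)-\cN(U_a).
\end{align*}
The first line contains at most four derivatives of $a$. In the second line we eliminate $\partial_ta$ by \eqref{NLDe}. It becomes $\eps$ times a polynomial in $\partial^\beta a$ and $\partial^\beta\overline a$, $|\beta|\le2$, with no terms of degree less than three. Its coefficients are smooth in $y$, uniformly in $\eps$. Leibniz' rule gives the claim.
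\end{proof}

\section{Large time behavior of the approximate solution}\label{sec:math}

From now on $\eta=1/200$. The letter $C_0$ is reserved for constants which depend only on the potential, the Dirac point and $s$. We fix $\nu>0$ so small that $C_0\nu\le\eta/2$ for the finitely many such constants below.

We call $p\ge0$ {\it admissible} if it is at most $C_0\nu\jb t^{-1}$ plus a nonnegative function whose integral over the time interval considered is bounded uniformly in $\eps$. If $p$ is admissible, $f\ge0$, and $u(t)\le u_0+\int_{t_0}^t(pu+f)$, then Gronwall's lemma gives
\begin{equation}\label{gron}
u(t)\le C\jb t^{\eta/2}\Big(u_0+\int_{t_0}^t\jb{t'}^{-\eta/2}f(t')\,dt'\Big).
\end{equation}

\begin{definition}\label{def:weak}
A solution $\alpha$ of \eqref{NLD} with $\alpha_0\in\mathcal S(\R^2)^2$ is called \textbf{weakly radiating} if it exists for all $t\ge0$ and $\limsup_{t\to\infty}t\|\alpha(t)\|_\infty^2\le\nu$.
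\end{definition}

\subsection{Reduction to the light cone}
In this subsection we allow $\eps=0$ in \eqref{NLDe}. For Schwartz data, the usual fixed point argument gives a local Schwartz solution, which continues as long as $\|a\|_\infty$ is bounded. Indeed, Moser's inequality propagates all Sobolev norms. Weights follow by induction, since commuting $x^\beta$ with $D+\eps Q$ lowers its degree. As $a^*F(a)$ is real, $\|a\|_2$ is conserved.

Write $a=a_+e_++a_-e_-$. Fix $\chi\in C_c^\infty((\frac12,2);[0,1])$ equal to one near $1$. For $t\ge1$, the {\it profile} of $a$ is the function on $\Sigma=\R\times(\R/2\pi\Z)$ given by
\[
A(t,z,\theta)=\chi(r/t)\,r^{1/2}a_+(t,r\omega),\quad r=t+z,
\]
and extended by zero to $z\le-t$. Finally, let $\delta=\|\jb x^{20}\alpha_0\|_{H^{40}}$.

\begin{proposition}\label{prop:cone}
Let $0\le\eps\le1$ and $\eps T\le1$. Let $a$ be a Schwartz solution of \eqref{NLDe} on $[0,T]$ such that, for some $K\ge0$,
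\begin{equation}\label{boot}
\|a(t)\|_\infty^2\le10\nu\jb t^{-1}+K\jb t^{-2}.
\end{equation}
Then
\begin{equation}\label{high}
\|a(t)\|_{H^{40}}+\jb t^{1/2}\|a(t)\|_{W^{7,\infty}}\le C\delta\jb t^\eta.
\end{equation}
For $1\le t\le T$ we have $a=r^{-1/2}Ae_++f$, where
\begin{equation}\label{dec}
\|A\|_{H^{20}(\Sigma)}\le C\delta t^\eta,\qquad\|f\|_{H^2}+t^{1/2}\|f\|_\infty\le C\delta t^{-1/10},
\end{equation}
and
\begin{equation}\label{red}
i\partial_tA=-\eps q(\theta)\partial_z^2A+\frac bt|A|^2A+R,\qquad\|R\|_{H^8(\Sigma)}\le C\delta t^{-11/10}.
\end{equation}
The constants depend on $K$ and on an upper bound for $\delta$, but not on $\eps$ or $T$.
\end{proposition}

\begin{proof}
We shall often use that $\eps\jb t\le2$.

{\it Step 1: Energy estimates.} Let $\Omega=x_1\partial_{x_2}-x_2\partial_{x_1}$. The skew-adjoint operator $J=\Omega+\frac12\sigma_1\sigma_2$ commutes with $D$. Put
\[
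\|a\|_X^2=\|a\|_{H^{40}}^2+\|J^{20}a\|_2^2.
\]
Replacing $J$ by $\Omega$ gives an equivalent norm. Since $\Omega$ commutes with $\Delta$, the spectral theorem and Young's inequality yield
\begin{equation}\label{mixed}
\|\partial^\beta\Omega^ja\|_2\le C\|a\|_X\quad\text{if }|\beta|+2j\le40.
\end{equation}
The commutator with $J$ preserves the class of homogeneous second order operators with constant matrix coefficients. Hence $[J^{20},Q]=\sum_{j\le19}Q_jJ^j$ with $Q_j$ in this class, and $\|[J^{20},Q]a\|_2\le C\|a\|_X$. Moser's inequality, on $\R^2$ and on each circle $|x|=r$, gives $\|F(a)\|_X\le C_0\|a\|_\infty^2\|a\|_X$. Therefore
\[
\frac d{dt}\|a\|_X\le C_0\big(\|a\|_\infty^2+\eps\big)\|a\|_X,
\]
and \eqref{gron} gives $\|a\|_X\le C\delta\jb t^\eta$.

For the scaling field $\Gamma=t\partial_t+x\cdot\nabla$ we have
\[
i\partial_t\Gamma a=(D+\eps Q)\Gamma a+(\Gamma+1)F(a)-\eps Qa.
\]
Thus $\frac d{dt}\|\Gamma a\|_2\le C_0\|a\|_\infty^2\|\Gamma a\|_2+C\delta\jb t^{-1+\eta}$, and so $\|\Gamma a\|_2\le C\delta\jb t^\eta$.

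{\it Step 2: A weighted estimate.} Let $M=t-\sigma\cdot x$, so that
\begin{equation}\label{M}
|Ma|^2=(t-r)^2|a_+|^2+(t+r)^2|a_-|^2.
\end{equation}
The anticommutation relations and \eqref{NLDe} give
\begin{align*}
\sigma\cdot\nabla(Ma)&=t\sigma\cdot\nabla a-x\cdot\nabla a-2a+\sigma_1\sigma_2\Omega a\\
&=-\Gamma a-2a+\sigma_1\sigma_2\Omega a-it\big(\eps Qa+F(a)\big).
\end{align*}
By Step 1 and \eqref{boot}, it follows that $\|\nabla(Ma)\|_2\le C\delta\jb t^\eta$.

We estimate the low frequencies separately. Since $a^*F(a)$ is real,
\[
\frac d{dt}\|x_ja\|_2\le C(\|a\|_2+\eps\|\nabla a\|_2)\le C\delta.
\]
With \eqref{boot}, this yields $\|F(a)\|_1\le C\delta\jb t^{-1/2}$ and $\|x_jF(a)\|_1\le C\delta\jb t^{1/2}$. The symbol $\sigma\cdot\xi+\eps Q(\xi)$ is Hermitian, with bounded gradient on $|\xi|\le1$. Duhamel's formula for $\widehat a$, and then for $\nabla_\xi\widehat a$, therefore gives
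\[
|\widehat a|\le C\delta\jb t^{1/2},\quad|\nabla_\xi\widehat a|\le C\delta\jb t^{3/2},\quad|\widehat{Ma}|\le C\delta\jb t^{3/2}\quad\text{on }|\xi|\le1.
\]
We use this for $|\xi|\le\jb t^{-3/4}$, and the bound on $\nabla(Ma)$ elsewhere. Together with the inequality $\|u\|_{10}\le C\|u\|_2^{1/5}\|\nabla u\|_2^{4/5}$, we obtain
\begin{equation}\label{Mest}
\|Ma\|_2\le C\delta\jb t^{3/4+\eta},\qquad\|Ma\|_{10}\le C\delta\jb t^{3/20+\eta}.
\end{equation}

{\it Step 3: Decay.} For $t\le1$, \eqref{high} follows from Step 1. Let $t\ge1$ and $f_0=(1-\chi(r/t))a$. By \eqref{M}, $|f_0|\le Ct^{-1}|Ma|$. Moreover, $f_0$ is bounded by $C\delta t^\eta$ in $H^{40}\subset W^{38,\infty}$. Interpolation with \eqref{Mest} gives
\begin{align*}
&\|f_0\|_{H^2}\le C\|f_0\|_2^{19/20}\|f_0\|_{H^{40}}^{1/20}\le C\delta t^{-1/5},\\
&\|f_0\|_\infty\le C\|f_0\|_{10}^{5/6}\|\nabla f_0\|_\infty^{1/6}\le C\delta t^{-17/24+\eta},\\
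&\|f_0\|_{W^{7,\infty}}\le C\|f_0\|_\infty^{31/38}\|f_0\|_{W^{38,\infty}}^{7/38}\le C\delta t^{-1/2}.
\end{align*}
Take $\tilde\chi\in C_c^\infty((\frac14,4))$ equal to one on $[\frac12,2]$. Regard $A_\pm=\tilde\chi(r/t)r^{1/2}a_\pm$ as functions of $(t,z,\theta)$, so that $A=\chi(r/t)A_+$. By \eqref{mixed}, $\|A_\pm\|_{H^{20}(\Sigma)}\le C\delta t^\eta$. Let $Z$ stand for either $A_-$ or $(z/t)A_+$. By \eqref{M} and \eqref{Mest}, $\|Z\|_{L^2(\Sigma)}\le C\delta t^{-1/4+\eta}$. Hence, by interpolation,
\begin{equation}\label{Z}
\|Z\|_{H^{10}(\Sigma)}\le C\delta t^{-1/8+\eta}.
\end{equation}
Since $f=f_0+\chi(r/t)r^{-1/2}A_-e_-$, Sobolev's inequality on $\Sigma$ now proves \eqref{high} and \eqref{dec}.

{\it Step 4: The profile equation.} We have $(\sigma\cdot\partial_\theta\omega)e_\pm=\pm ie_\mp$ and $\partial_\theta e_\pm=\mp\frac i2(e_+-e_-)$. It follows that
\[
e_+^*\,\sigma\cdot\nabla a=\Big(\partial_r+\frac1{2r}\Big)a_+-\frac1r\Big(i\partial_\theta+\frac12\Big)a_-.
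\]
On the support of $\chi(r/t)$, with $\partial_t$ taken at fixed $z$, we thus find
\[
i\partial_tA_+=\frac ir\Big(i\partial_\theta+\frac12\Big)A_-+\eps r^{1/2}e_+^*Qa+\frac1re_+^*F(A_+e_++A_-e_-).
\]
Let $\mathcal P$ denote any operator of order at most two in $(\partial_z,\partial_\theta)$ whose coefficients are bounded on this region, with all their derivatives, uniformly in $t$ and $\eps$. In polar coordinates $Q=-Q(\omega)\partial_r^2+r^{-1}\mathcal P$. The functions $\chi'(\rho)$ and $\chi(\rho)/\rho-\chi(\rho)^3$ vanish at $\rho=1$, and $r/t-1=z/t$. We multiply the last equation by $\chi(r/t)$ and use \eqref{b} and $\eps t\le1$. This shows that $R$ is a finite sum of terms
\[
t^{-1}\mathcal PZ,\qquad t^{-2}\mathcal PA_\pm,\qquad t^{-1}c\,Z\,A_\pm A_\pm,
\]
with any choice of signs and with some factors possibly conjugated. Here $c$ is bounded like the coefficients of $\mathcal P$. Since $H^8(\Sigma)$ is an algebra, \eqref{Z} gives $\|R\|_{H^8}\le C\delta t^{-9/8+3\eta}$, which implies \eqref{red}.
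\end{proof}

\subsection{Global solutions of the Dirac system}

\begin{proposition}\label{prop:scat}
There is $\delta_0>0$ such that all Schwartz data with $\delta\le\delta_0$ give weakly radiating solutions of \eqref{NLD}. For every weakly radiating solution $\alpha$, with profile $A$, there is $A_\infty\in H^8(\Sigma)$ such that
\begin{equation}\label{scat}
\big\|e^{ib|A_\infty|^2\log t}A(t)-A_\infty\big\|_{H^8(\Sigma)}\le Ct^{-1/12},\quad t\ge1.
\end{equation}
Moreover,
\begin{equation}\label{H2}
\|A_\infty\|_2=\|\alpha_0\|_2,\quad\|A_\infty\|_\infty^2\le2\nu,\quad\|\alpha(t)\|_{H^2}\le C\log^2(2+t).
\end{equation}
\end{proposition}

\begin{proof}
For $\eps=0$, equation \eqref{red} gives
\begin{equation}\label{mod}
\partial_t|A|^2=2\,{\rm Im}(\overline AR).
\end{equation}
Let $\delta\le1$, and suppose that \eqref{boot} holds on $[0,T]$ with $K=0$. By \eqref{mod}, $\|A(t)\|_\infty\le\|A(1)\|_\infty+\int_1^t\|R\|_\infty\le C\delta$. Then \eqref{high} and \eqref{dec} give $\jb t\|\alpha(t)\|_\infty^2\le C\delta^2$ on $[0,T]$. If $C\delta^2\le\nu$, a continuity argument extends this bound to all $t\ge0$. This proves the first assertion.

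A weakly radiating solution satisfies \eqref{boot} on $[0,\infty)$ for some $K$. By \eqref{mod}, $|A|^2$ converges in $H^8$ to a real function $\varrho$, at the rate $t^{-1/10+\eta}$. Furthermore,
\[
i\partial_t\big(e^{ib\varrho\log t}A\big)=e^{ib\varrho\log t}\Big(\frac bt\big(|A|^2-\varrho\big)A+R\Big).
\]
The $H^8$ norm of the right side is at most $Ct^{-11/10+2\eta}\log^8(2+t)\le Ct^{-13/12}$. Hence $e^{ib\varrho\log t}A$ has a limit $A_\infty$ with $|A_\infty|^2=\varrho$, and \eqref{scat} holds. Finally, \eqref{H2} follows from \eqref{scat}, \eqref{dec}, the conservation of $\|\alpha\|_2$ and the bound $|A|^2\le2t\|\alpha\|_\infty^2$.
\end{proof}

Definition \ref{def:weak} is invariant under the scaling $\alpha\mapsto l^{1/2}\alpha(lt,lx)$. It therefore also covers some data of arbitrarily large mass, and some of arbitrarily large amplitude.

\subsection{The effect of the dispersive correction}
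For $\tau>0$ we put
\[
\ell=|\log\eps|,\qquad T_\eps=\frac{\tau}{\eps\ell^2},\qquad\Theta=b^2q(\theta)\big(\partial_z|A_\infty|^2\big)^2.
\]

\begin{proposition}\label{prop:corr}
Let $\alpha$ be weakly radiating and let $\tau>0$. For small $\eps$, the solution $a$ of \eqref{NLDe} exists on $[0,T_\eps]$ and satisfies \eqref{boot} with $K$ independent of $\eps$. Moreover,
\begin{align}
&\|a(t)-\alpha(t)\|_2\le C\eps\jb t\log^2(2+t),\quad0\le t\le T_\eps,\label{diff}\\
&\lim_{\eps\to0}\|a(T_\eps)-\alpha(T_\eps)\|_2=\big\|(e^{-i\tau\Theta}-1)A_\infty\big\|_{L^2(\Sigma)}.\label{lim}
\end{align}
\end{proposition}

\begin{proof}
Choose $K$ such that $\|\alpha(t)\|_\infty^2$ is at most one fifth of the right side of \eqref{boot}. Suppose that $a$ satisfies \eqref{boot} on $[0,T]$, where $T\le T_\eps$. We shall show that, for small $\eps$, the bound then holds with half its right side. By continuity we may then take $T=T_\eps$.

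{\it Step 1: Times up to $t_1=\eps^{-1/2}$.} The difference $d=a-\alpha$ solves
\[
i\partial_td=(D+\eps Q)d+F(a)-F(\alpha)+\eps Q\alpha,\quad d(0)=0.
\]
The $L^2$ estimate, with \eqref{H2} and \eqref{gron}, proves \eqref{diff} on $[0,T]$. Let $A^\eps$ and $A$ be the profiles of $a$ and $\alpha$. For $t\le t_1$ we have $\|d\|_2\le C\eps^{1/2}\ell^2$. Interpolation with \eqref{high} and \eqref{dec} gives
\begin{equation}\label{early}
\|d\|_{H^2}\le C\eps^{2/5},\qquad\|A^\eps-A\|_{H^2(\Sigma)}\le C\eps^{2/5},
\end{equation}
the second bound for $1\le t\le t_1$. Thus $\jb t\|d\|_\infty^2\le C\eps^{3/10}$, which improves \eqref{boot} for $t\le t_1$.

{\it Step 2: Removal of the phase.} For $t_1\le t\le T$ define
\[
\phi_0=b|A_\infty|^2\log t,\quad\phi_1=\eps tq\,(\partial_z\phi_0)^2,\quad\phi=\phi_0+\phi_1,\quad g=e^{i\phi}A^\eps-A_\infty.
\]
Since $A_\infty\in W^{6,\infty}$, we have $\|\phi_0\|_{W^{5,\infty}}\le C\ell$ and $\|\phi_1\|_{W^{4,\infty}}\le C\eps t\ell^2\le C$. By \eqref{scat} and \eqref{early}, it follows that $\|g(t_1)\|_{H^2}\le C\eps^{1/24}$. Equation \eqref{red} becomes
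\begin{equation}\label{g}
i\partial_tg=\eps\mathcal L(A_\infty+g)+\frac bt\big(|A_\infty+g|^2-|A_\infty|^2\big)(A_\infty+g)+e^{i\phi}R,
\end{equation}
with the symmetric operator
\[
\mathcal L=-q\partial_z^2+iq\big(2(\partial_z\phi)\partial_z+\partial_z^2\phi\big)+P,\qquad P=q(\partial_z\phi)^2-\eps^{-1}\partial_t\phi_1.
\]
The phase $\phi_1$ was chosen to cancel the part of $P$ of size $\ell^2$. Indeed,
\[
P=q\Big(2\partial_z\phi_0\,\partial_z\phi_1+(\partial_z\phi_1)^2-\frac{2(\partial_z\phi_0)^2}{\log t}\Big).
\]
All coefficients of $\mathcal L$ are therefore $\mathcal O(\ell)$ in $W^{2,\infty}$.

{\it Step 3: An anisotropic energy estimate.} For $0<h\le1$ let
\[
\|g\|_{\mathcal A}^2=\|g\|_2^2+h^2\|\partial_\theta g\|_2^2+h^2\|\partial_zg\|_2^2+h^4\|\partial_z^2g\|_2^2.
\]
This norm controls $\|g\|_\infty$, because $\sum_{n\in\Z}\int_\R(1+n^2+\zeta^4)^{-1}d\zeta<\infty$. It defines an algebra, because $\|\partial_zg\|_4^2\le C\|g\|_\infty\|\partial_z^2g\|_2$. Multiplication by $A_\infty$ or $\overline A_\infty$ has norm at most $\|A_\infty\|_\infty+Ch$. By \eqref{H2}, we can fix $h$, independently of $\eps$, such that this is at most $2\sqrt\nu$.

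The commutators of $\mathcal L$ with $\partial_\theta$, $\partial_z$ and $\partial_z^2$ contain only $z$-derivatives, of order at most two. Applied to $g$, they are bounded in $L^2$ by $C\ell\|g\|_{\mathcal A}$. Also $\|\mathcal LA_\infty\|_{\mathcal A}\le C\ell$. The part of the cubic term in \eqref{g} which is linear in $g$ is $\frac bt(|A_\infty|^2g+A_\infty^2\overline g)$. For small $\eps$, and as long as $\|g\|_{\mathcal A}\le\ell^{-1/2}$, we conclude that
\[
\frac d{dt}\|g\|_{\mathcal A}\le\Big(\frac{(8|b|+1)\nu}t+C\eps\ell\Big)\|g\|_{\mathcal A}+C\eps\ell+C\ell^2t^{-11/10}.
\]
The coefficient is admissible, so \eqref{gron} gives
\begin{equation}\label{gest}
\|g(t)\|_{\mathcal A}\le C\big(\eps^{1/24-\eta}+\eps t\ell+\ell^2\eps^{1/20-\eta}\big)\le C\ell^{-1}.
\end{equation}
By continuity, \eqref{gest} holds on all of $[t_1,T]$. Hence $\|A^\eps\|_\infty^2\le2\nu+o(1)$, and \eqref{dec} yields $t\|a\|_\infty^2\le4\nu+o(1)$. This is the required improvement of \eqref{boot}.

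At $t=T_\eps$, the estimates \eqref{dec}, \eqref{scat} and \eqref{gest} show that
\[
\|d\|_2=\|(e^{-i\phi_1}-1)A_\infty\|_{L^2(\Sigma)}+o(1).
\]
Since $\phi_1(T_\eps)=\tau\ell^{-2}(\log T_\eps)^2\,\Theta$ tends to $\tau\Theta$ uniformly, we obtain \eqref{lim}.
\end{proof}

\section{Nonlinear stability of the approximation}\label{sec:stab}

Let $\Psi$ and $\tilde\Psi$ be two solutions of \eqref{NLS}, and put $w=\Psi-\tilde\Psi$. Let $m(t)$ be the norm of multiplication by $\tilde\Psi(t)$ on $H^s_\eps$. By \eqref{GN},
\begin{equation}\label{lip}
\|\cN(\Psi)-\cN(\tilde\Psi)\|_{H^s_\eps}\le C_0\big(m^2+\|w\|_\infty^2\big)\|w\|_{H^s_\eps}.
\end{equation}
Duhamel's formula, Lemma \ref{lem:W} and Gronwall's lemma then give
\begin{equation}\label{stab}
\|w(t)\|_{H^s_\eps}\le C_0\|w(0)\|_{H^s_\eps}\exp\Big(C_0\int_0^t\big(m^2+\|w\|_\infty^2\big)dt'\Big).
\end{equation}

\subsection{Bounded times}
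If $w=\mathcal O(\eps)$ in $H^s_\eps$, then \eqref{GN} only gives $\|w\|_\infty=\mathcal O(1)$. This is not enough to close \eqref{stab} on a prescribed interval. The missing smallness comes from a weak form of dispersion, which holds for every smooth periodic potential.

\begin{lemma}\label{lem:disp}
Let $s>1$ and $T>0$. There are constants $c_\eps$, with $c_\eps\to0$ as $\eps\to0$, such that
\[
\|S^\eps(\cdot)f\|_{L^2([0,T];L^\infty)}\le c_\eps\,\eps^{-1}\|f\|_{H^s_\eps}.
\]
\end{lemma}

\begin{proof}
After rescaling, we must show that $L^{-1}\int_0^L\|e^{-itH}f\|_\infty^2\,dt\to0$ as $L\to\infty$, uniformly for $\|f\|_{H^s}\le1$. Let $\psi\in C_c^\infty(\R;[0,1])$ equal one on the spectrum of $H$ below a large energy $E$. For $1<s'<s$, Sobolev's inequality gives
\[
\|e^{-itH}(1-\psi(H))f\|_\infty\le CE^{-(s-s')/2}.
\]
By the $TT^*$ argument,
\[
\int_0^L\|e^{-itH}\psi(H)f\|_\infty^2\,dt\le\|f\|_2^2\int_{-L}^L\|e^{-itH}\psi(H)^2\|_{L^1\to L^\infty}\,dt.
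\]
It therefore suffices to show, for fixed $\psi$, that the kernel of $e^{-itH}\psi(H)^2$ is bounded and tends to zero uniformly as $|t|\to\infty$. Up to a constant, this kernel is
\begin{equation}\label{ker}
\int_{Y^*}\sum_n\psi(\mu_n(k))^2\,e^{i(k\cdot(y-y')-t\mu_n(k))}\,p_n(y;k)\overline{p_n(y';k)}\,dk.
\end{equation}
Here $(\mu_n,p_n)$ are the normalized periodic eigenpairs of $H(k)=(-i\nabla+k)^2+V_{\rm per}$. The integrand is uniformly bounded, by elliptic regularity.

Fix a line $k=k_\perp+\zeta v_1/|v_1|$, where $k_\perp\cdot v_1=0$. On this line the eigenpairs can be labeled so as to be analytic in $\zeta\in\R$, see \cite[Theorem VII.3.9]{Ka}. By the eigenvalue equation, $p_n$ is analytic with values in $H^2\subset L^\infty$. Since $|\mu_n'|\le2(\mu_n+\|V_{\rm per}\|_\infty)^{1/2}$, only finitely many branches contribute to \eqref{ker} on this line.

No branch is constant, by the following argument of Thomas \cite{Th}. For $\zeta=\pi/|v_1|+i\rho$, every eigenvalue of the normal operator $(-i\nabla+k)^2$ has imaginary part of modulus at least $2\pi|\rho|/|v_1|$. For fixed $\mu\in\R$, the operator $H(k)-\mu$ is thus invertible when $\rho$ is large. By the analytic Fredholm theorem, it is invertible outside a discrete set of $\zeta$.

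Each branch is also bounded below on $\R$, so it cannot be affine. Hence $\mu_n''$ has only isolated zeros. We remove small neighborhoods of these zeros and apply van der Corput's second derivative test on the remaining intervals. This shows that the integral over our line tends to zero, uniformly in $y$ and $y'$. Dominated convergence in $k_\perp$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:finite}
Let Assumption \ref{ass} hold, let $s>1$, and let $\alpha\in C([0,T);H^s(\R^2))^2$ solve \eqref{NLD}. Suppose that, for some $c>0$,
\[
\|\Psi_0^\eps-\PD(0)\|_{H^s_\eps}\le c\,\eps.
\]
Then for each $T_*<T$ there are $\eps_0,C>0$ such that, for $\eps<\eps_0$, the solution of \eqref{NLS} exists on $[0,T_*]$ and
\[
\sup_{0\le t\le T_*}\|\Psi^\eps(t)-\PD(t)\|_{H^s_\eps}\le C\eps^\gamma,\qquad\gamma=\min(1,s/2).
\]
\end{theorem}

\begin{proof}
{\it Step 1: The solution $\tilde\Psi$ with initial value $\PD(0)$.} Call a function of $(t,x,y)$ {\it negligible} if it is a finite sum of terms
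\[
\big(n_\eps(-i\nabla_x)f\big)(t,x)\,\varphi(y),\qquad|n_\eps(\xi)|\le C\min(1,\eps\jb\xi^2).
\]
Here $f\in C([0,T_*];H^s)$ and the smooth pseudo-periodic function $\varphi$ do not depend on $\eps$. We have $\jb{\eps\xi}^s|n_\eps(\xi)|\le C\eps^\gamma\jb\xi^s$. Moreover, $n_\eps(-i\nabla)f\to0$ in $H^s$, uniformly in $t$ by compactness. If $N$ is negligible, Lemma \ref{lem:W} thus shows that $[N]^\eps$ is $\mathcal O(\eps^\gamma)$ in $H^s_\eps$ and $o(1)$ in $\cW$, uniformly on $[0,T_*]$.

Let $\Pi$ be the Fourier projection in $x$ onto $|\xi|\le\eps^{-1/2}$, and put $U=\Pi(\Phi\alpha+\eps u_1(\alpha))$. By \eqref{proj},
\[
\cE(U)+\cN(U)-\cN(\Phi\alpha)=(\Pi-1)\cN(\Phi\alpha)+\eps\Pi(i\partial_t-B)u_1(\alpha)+\eps\Delta_xU.
\]
The right side is negligible, and so is $U-\Phi\alpha$. Indeed, $H^s$ multiplies $H^{s-1}$ into itself, so the $x$-dependent factors in $u_1(\alpha)$, $(i\partial_t-B)u_1(\alpha)$ and $\Delta_x\Phi\alpha$ belong to $C([0,T_*];H^{s-2})$. In addition, the multiplier $\eps\Delta_x\Pi$ is bounded.

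Duhamel's formula for $\tilde\Psi-[U]^\eps$ now shows that $v=\tilde\Psi-\PD$ satisfies
\[
v(t)=\rho^\eps(t)-i\int_0^tS^\eps(t-t')\big(\cN(\PD+v)-\cN(\PD)\big)\,dt',
\]
where $\rho^\eps$ is $\mathcal O(\eps^\gamma)$ in $H^s_\eps$ and $o(1)$ in $\cW$. By Lemma \ref{lem:W}, $\|\PD\|_{\cW}\le C$. As long as $\|v\|_{\cW}\le1$, the integrand is therefore bounded by $C\|v\|_E$ in both spaces $E$ of that lemma. Gronwall's lemma gives $\|v\|_{\cW}=o(1)$ and $\|v\|_{H^s_\eps}\le C\eps^\gamma$. By continuity, $\tilde\Psi$ exists on $[0,T_*]$ and these bounds hold there. In particular, $m(t)\le C$.

{\it Step 2: General data.} Let $w=\Psi^\eps-\tilde\Psi$. Consider an interval $[0,t]\subset[0,T_*]$ on which $\Psi^\eps$ exists and $\|w\|_{L^2([0,t];L^\infty)}\le1$. There \eqref{stab} gives $\|w\|_{H^s_\eps}\le C\eps$, and \eqref{lip} then gives
\[
\|\cN(\Psi^\eps)-\cN(\tilde\Psi)\|_{L^1([0,t];H^s_\eps)}\le C\eps.
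\]
By Duhamel's formula, Minkowski's inequality and Lemma \ref{lem:disp}, it follows that $\|w\|_{L^2([0,t];L^\infty)}\le Cc_\eps$. For small $\eps$ this is less than $\frac12$. We may thus take $t=T_*$, and the theorem follows.
\end{proof}

\subsection{Long times}
We now come to the main estimate. Its hypothesis covers the plain wave packet $\PD(0)$, for which $W_0^\eps=0$, as well as the prepared data of \cite{AS}.

\begin{theorem}\label{thm:long}
Let Assumption \ref{ass} hold and let $1<s\le2$. Let $\alpha$ be a weakly radiating solution of \eqref{NLD}; for instance, let $\alpha_0$ be a Schwartz function with $\|\jb x^{20}\alpha_0\|_{H^{40}}\le\delta_0$. Suppose that, for some $c>0$ and some bounded family $W_0^\eps$ in $\cH^5$,
\[
\Big\|\Psi_0^\eps-\PD(0)-\eps W_0^\eps\Big(\cdot,\frac\cdot\eps\Big)\Big\|_{H^s_\eps}\le c\,\eps^2.
\]
Then for each $\tau>0$ there are $\eps_0,C>0$ such that, for $\eps<\eps_0$, the solution of \eqref{NLS} exists for $0\le t\le T_\eps=\tau\eps^{-1}|\log\eps|^{-2}$ and satisfies
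\begin{equation}\label{long1}
\|\Psi^\eps(t)-\PD(t)\|_{H^s_\eps}\le C\eps\jb t\log^2(2+t).
\end{equation}
On the same interval, the solution $a$ of \eqref{NLDe} gives the better approximation
\begin{equation}\label{long2}
\|\Psi^\eps(t)-[\Phi a]^\eps(t)\|_{H^s_\eps}\le C\eps\jb t^{1/10}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eps$ be so small that $\eps T_\eps\le1$. By Propositions \ref{prop:corr} and \ref{prop:cone}, $a$ satisfies \eqref{boot} and \eqref{high} on $[0,T_\eps]$. From \eqref{Ua} and Lemma \ref{lem:res} we obtain
\begin{equation}\label{Uest}
\begin{aligned}
&\|U_a-\Phi a\|_{\cH^5}+\jb t^{1/2}\|U_a-\Phi a\|_{W^{5,\infty}}\le C\eps\jb t^\eta,\\
&\|U_a\|_{W^{5,\infty}}\le C\jb t^{-1/2+\eta},\qquad\|\cE(U_a)\|_{\cH^5}\le C\eps\jb t^{-1+3\eta}.
\end{aligned}
\end{equation}
In particular, $C_0\|U_a\|_\infty^2$ is admissible.

{\it Step 1: An exact two-scale solution.} Since $\cH^5$ is closed under $\cN$, the equation $\cE(U)=0$ has a local solution with $U(0)=\Phi\alpha_0+\eps W_0^\eps$. It continues as long as its $\cH^5$ norm is bounded. Put $W=U-U_a$, so that $\|W(0)\|_{\cH^5}\le C\eps$. Suppose that $\|W\|_{\cH^5}\le\eps^{3/4}$ on $[0,T]\subset[0,T_\eps]$. For $0\le j\le5$, Leibniz' rule and Moser's inequality give
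\begin{align*}
\|\cN(U)-\cN(U_a)\|_{\cH^j}\le{}&\big(C_0\|U_a\|_\infty^2+C\eps^{3/4}\jb t^{-1/2+\eta}+C\eps^{3/2}\big)\|W\|_{\cH^j}\\
&+C\jb t^{-1+2\eta}\|W\|_{\cH^{j-1}},
\end{align*}
where the last term is absent for $j=0$. The coefficient of $\|W\|_{\cH^j}$ is admissible, since $T\le1/\eps$. The linear group of \eqref{two} is bounded on $\cH^j$ by a constant $C_0$. Duhamel's formula, \eqref{gron} and induction on $j$ therefore give
\[
\|W(t)\|_{\cH^j}\le C\eps\jb t^{(3+2j)\eta},\quad0\le j\le5.
\]
As $13\eta<\frac1{10}$, we obtain $\|W\|_{\cH^5}\le C\eps\jb t^{1/10}\le C\eps^{9/10}$. By continuity, $U$ exists on $[0,T_\eps]$ and this bound holds there.

{\it Step 2: The remaining perturbation.} The function $\tilde\Psi=[U]^\eps$ solves \eqref{NLS}. Since $s\le2$, interpolation between $L^2$ and $H^2_\eps$ gives $m\le C_0\sum_{|\beta|\le2}\|(\eps\partial)^\beta\tilde\Psi\|_\infty$. By \eqref{trace}, \eqref{high} and \eqref{Uest},
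\[
m(t)\le C_0\|a(t)\|_\infty+C\eps^{9/10}.
\]
Hence $C_0m^2$ is admissible. Let $w=\Psi^\eps-\tilde\Psi$. As long as $\int_0^t\|w\|_\infty^2\le1$, estimate \eqref{stab} gives $\|w(t)\|_{H^s_\eps}\le C\eps^2\jb t^\eta$. By \eqref{GN}, this implies $\int_0^t\|w\|_\infty^2\le C\eps^{1-2\eta}$. Thus $\Psi^\eps$ exists on $[0,T_\eps]$ and the bound on $w$ holds there.

Since $\Psi^\eps-[\Phi a]^\eps=w+[W]^\eps+[U_a-\Phi a]^\eps$, estimate \eqref{long2} follows from \eqref{trace}. Finally, Lemma \ref{lem:W} and \eqref{high} give
\[
\|[\Phi(a-\alpha)]^\eps\|_{H^s_\eps}\le C\|a-\alpha\|_{H^2_\eps}\le C\|a-\alpha\|_2+C\eps^2\jb t^\eta,
\]
so that \eqref{long1} follows from \eqref{long2} and \eqref{diff}.
\end{proof}

\section{The breakdown of the approximation}\label{sec:sharp}

The error in \eqref{long2} still tends to zero at $t=T_\eps$. This allows us to compute the error of the Dirac approximation at that time.

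\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:long}, for every $\tau>0$,
\begin{equation}\label{exact}
\lim_{\eps\to0}\|\Psi^\eps(T_\eps)-\PD(T_\eps)\|_2^2=4\int_\Sigma|A_\infty|^2\sin^2\Big(\frac{\tau b^2}2\,q(\theta)\big(\partial_z|A_\infty|^2\big)^2\Big)dz\,d\theta.
\end{equation}
Suppose that $q\not\equiv0$ and $\alpha_0\ne0$. Then this limit is positive for every $\tau>0$. Consequently, for any family of times $t_\eps\ge0$, the following are equivalent:
\begin{enumerate}
\item $\Psi^\eps$ exists on $[0,t_\eps]$ for small $\eps$, and $\sup_{t\le t_\eps}\|\Psi^\eps(t)-\PD(t)\|_2\to0$;
\item $t_\eps=o(\eps^{-1}|\log\eps|^{-2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The periodic functions $\overline\Phi_j\Phi_k-\delta_{jk}$ have mean zero, so they are divergences of smooth periodic fields. For $d=a-\alpha$, an integration by parts gives
\[
\|[\Phi d]^\eps\|_2^2=\|d\|_2^2+\mathcal O\big(\eps\|d\|_{H^1}^2\big).
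\]
At $t=T_\eps$ the last term tends to zero by \eqref{high}. Now \eqref{exact} follows from \eqref{long2} and \eqref{lim}.

If $q\not\equiv0$, it has finitely many zeros. If $\alpha_0\ne0$, then $A_\infty\ne0$ by \eqref{H2}. We can thus choose $\theta$ with $q(\theta)\ne0$ and $A_\infty(\cdot,\theta)\not\equiv0$. The function $z\mapsto\partial_z|A_\infty(z,\theta)|^2$ is continuous, is not identically zero, and vanishes at infinity. It therefore takes arbitrarily small nonzero values, and $A_\infty\ne0$ wherever it is nonzero. Hence the continuous integrand in \eqref{exact} is positive somewhere.

Finally, (2) implies (1) by \eqref{long1}. If (2) fails, then $t_\eps\ge T_\eps$ for some $\tau>0$ along a sequence $\eps\to0$, and \eqref{exact} rules out (1).
\end{proof}

It remains to check that the condition $q\not\equiv0$ is generic, in the sense in which \cite{FW1} shows Dirac points to be generic.

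\begin{lemma}
Let $V$ be a honeycomb lattice potential whose Fourier coefficients at the shortest nonzero vectors of $\Lambda^*$ do not vanish. For all $g\in\R$ outside a discrete set, $V_{\rm per}=gV$ has a Dirac point which satisfies Assumption \ref{ass} and $q\not\equiv0$.
\end{lemma}

\begin{proof}
Since $e_+(\theta+\pi)=e_-(\theta)$, we have $q(\theta)+q(\theta+\pi)={\rm tr}\,Q(\omega)$. This trace is not affected by the normalization of $\lambda_\#$. We fix $\omega$ and show that it does not vanish.

The rotation splits $L^2_{{\bf K}_*}$ into three invariant sectors. In each sector, the eigenpairs of $-\Delta+gV$ can be chosen analytic in $g\in\R$, again by \cite[Theorem VII.3.9]{Ka}. At $g=0$ the lowest eigenspace is spanned by the plane waves with wave vectors $\mathsf R^j{\bf K}_*$, $j=0,1,2$. It gives rise to a double branch $\mu_*(g)$, with eigenfunctions $\Phi_1,\Phi_2$ as in Assumption \ref{ass}, and to a branch $\mu_0(g)$ with a rotation invariant eigenfunction $\Phi_0$. By \cite[Theorem 5.1]{FW1}, for small $g\ne0$ we have $\mu_0(g)\ne\mu_*(g)$ and $\lambda_\#(g)\ne0$.

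All branches are Lipschitz with constant $\|V\|_\infty$, so locally only finitely many of them approach $\mu_*$. By analyticity, Assumption \ref{ass} holds outside a discrete set of $g$. Separating these finitely many branches from $G$ also shows that ${\rm tr}\,Q(\omega)$ is locally a quotient of analytic functions of $g$. It thus suffices to prove that it is not identically zero.

At $g=0$ we have $\Phi_0=3^{-1/2}\sum_je^{i\mathsf R^j{\bf K}_*\cdot y}$. Since $\sum_j\mathsf R^j{\bf K}_*=0$, the function $-2i\omega\cdot\nabla\Phi_0$ lies in the span of $\Phi_1$ and $\Phi_2$. Its squared norm is $\frac43\sum_j(\omega\cdot\mathsf R^j{\bf K}_*)^2=2|{\bf K}_*|^2$. By \eqref{Q}, as $g\to0$,
\[
{\rm tr}\,Q(\omega)=-\frac{2|{\bf K}_*|^2+o(1)}{\mu_0(g)-\mu_*(g)}+\mathcal O(1).
\]
This is unbounded, which proves the lemma.
\end{proof}

\begin{remark}
Theorem \ref{thm:finite} needs no smallness, but Theorems \ref{thm:long} and \ref{thm:sharp} do need $\nu$ to be small. It is this condition that keeps the exponent in \eqref{gron} small. We do not know whether \eqref{long1} holds for every global solution with $\sup_tt\|\alpha(t)\|_\infty^2<\infty$. Nor do we address the question of \cite{FW2} whether large solutions of \eqref{NLD} can blow up.
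\end{remark}

\end{document}
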